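# Confoliations without overtwisted stars need not have tight approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth confoliation on a closed hyperbolic 3-manifold which is tight and has no overtwisted stars, but near which every contact structure is overtwisted. It satisfies all Thurston–Bennequin inequalities and is contact off one closed leaf. A leaf is necessary: every contact structure close to a transitive tight confoliation is tight.

## 1. Introduction

Manifolds and plane fields are smooth and oriented. Contact structures and confoliations are positive.

Following Eliashberg and Thurston [ET], a confoliation ξ is *tight* if, for every embedded disc D with Legendrian boundary that is transverse to ξ along ∂D, the curve ∂D bounds an integral disc D′ with e(ξ)[D∪D′] = 0. It is *s-tight* if it is tight and has no overtwisted stars [V1]. It is *p-tight* if all contact structures in some C⁰-neighbourhood are tight [B]. It is *transitive* if every point is joined to the contact region by a Legendrian path.

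**Previous results.** Eliashberg and Thurston asked whether tightness passes to nearby contact structures.

* Vogel [V1] gave a counterexample on T³. It has a torus leaf and violates the Thurston–Bennequin inequalities. He proposed s-tightness as the correct notion. He proved that it implies these inequalities and follows from symplectic fillability. He also showed that, on any fixed ball, contact structures sufficiently close to a tight confoliation are tight.
* Vogel [V2, §9] later proved that if ξ has no torus leaf and is not s-tight, then all nearby contact structures are overtwisted.
* Bowden [B] proved that Reebless foliations are p-tight, and compared the three notions.

To my knowledge it was not known whether s-tight implies p-tight. We show that it does not even imply the existence of tight approximations.

**Theorem A.** *There is a closed hyperbolic 3-manifold with a C^∞ confoliation ξ, contact outside a single closed leaf of genus at least 2, such that:*

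1. *ξ is s-tight, and hence satisfies all Thurston–Bennequin inequalities;*
2. *every contact structure in some C⁰-neighbourhood of ξ is overtwisted.*

Every such neighbourhood contains contact structures, by [ET]. So the negative answer of [V1] persists when stars, violations of the inequalities and essential tori are all excluded. The converse of the result of [V2] quoted above is false.

The main step is a flexibility theorem.

**Theorem B.** *Every compact tight contact handlebody with convex boundary embeds in the contact region of an s-tight confoliation on a closed hyperbolic 3-manifold. The confoliation is contact outside one closed leaf of genus at least 2.*

The next result shows that the leaf cannot be dispensed with. In the transitive case it extends Vogel's theorem on balls to the whole manifold.

**Theorem C.** *A transitive tight confoliation on a closed 3-manifold is p-tight.*

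A related invariance statement for the special class of σ-confoliations appears in [OS].

## 2. Quoted results

Characteristic foliations are oriented to exit along positively transverse boundary. In a contact manifold, sources are positive and sinks are negative. We write e₊ and h₊ for the numbers of positive elliptic and hyperbolic points.

We use Giroux's flexibility theorem for convex surfaces [G1], contact cell decompositions [G2], uniqueness of tight structures on the ball [E], and the following results.

**(Q1)** [E] Let G be a compact connected surface, not a sphere, embedded in a tight contact manifold. If the characteristic foliation points inward along the possibly empty boundary, then e₊ − h₊ ≤ 0. This is the Thurston–Bennequin inequality for −G.

**(Q2)** [C1, H] Attaching contact 1-handles or an invariant collar to a convex boundary preserves tightness.

**(Q3)** [HKM] For an irreducible tight contact manifold with convex boundary, the regions R₊ and R₋ of the boundary are incompressible.

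**(Q4)** [H] There is a tight contact handlebody of genus 4, with convex boundary, which becomes overtwisted after a Legendrian surgery.

**(Q5)** [W] Legendrian surgery on a closed tight contact 3-manifold gives a tight one.

**(Q6)** [V1, §5.1] In a tight confoliation on a closed manifold, sl(∂D) ≤ −1 for every embedded disc D with positively transverse boundary.

**(Q7)** [V2, Theorem 1.4 and §4] All contact structures sufficiently C⁰-close to a transitive confoliation on a closed manifold are isotopic.

## 3. The construction

Let W₀ be the handlebody in Theorem B.

### Substitution

Attach contact 1-handles to W₀ to obtain a tight handlebody W, not a ball, with connected dividing set. Since the Euler class vanishes on ∂W, we have χ(R₊) = χ(R₋). Both regions are therefore copies of one surface R of positive genus with connected boundary.

Choose a Liouville form β on R whose Liouville field Z points outward. On R×ℝ the form dv+β has the contact vector field Z+v∂_v. Let H be a slightly shrunken copy of R×[−1,1], with rounded corners and boundary transverse to this field. Then ∂H is convex and is divided by {v=0} into two copies of R.

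By Giroux flexibility, after adding a collar to W, the contact germs along ∂H and ∂W agree. We may thus remove H and glue in W. We call this *substituting W over R*. By rescaling v, we can do the same for any positive multiple of β.

### The open contact manifold

Let Σ = R∪P, where P is a one-holed torus, and let c ⊂ P be a nonseparating curve. Let Σ̃ be the infinite cyclic cover dual to c, with deck generator t. Let R_i = tⁱR₀ be the lifts of R.

For large K, the form β on R₀ extends to a form β on Σ̃ with

$$d\beta>0,\qquad t^*\beta=K\beta .$$

Indeed, take coordinates (g,θ), with θ∈ℝ/ℤ, in which c={g=1}. On the pair of pants obtained by cutting P along c, prescribe g dθ on the side g≥1, prescribe Kg dθ on the side g≤1, and use the given germ along ∂R. The only obstruction to extending with dβ>0 comes from Stokes' theorem. It vanishes if K > 1+∫_R dβ.

Choose φ: Σ̃→ℝ with φ∘t = φ+log K and φ=0 on R₀. The forms λ=dφ and μ=e^{−φ}β descend to Σ. On Σ×ℝ put

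$$\alpha=du+u\lambda+\mu .$$

With v=e^φu, its pullback to Σ̃×ℝ is e^{−φ}(dv+β). So α is contact, and over R it equals du+β.

Let U be the result of substituting W over R. Its corresponding cyclic cover Ũ is (Σ̃×ℝ, dv+β) with W substituted over every R_i.

### Closing up

Compactify U to a manifold N by adding copies Σ_± of Σ at u=±∞, with collar coordinate z=1/log log|u|. Near Σ_± the plane field is the kernel of

$$dz-z^2e^{-1/z}\,(\lambda+\mu/u).$$

This form is smooth and agrees with dz to infinite order at z=0. The coorientation points out of N along Σ₊ and into N along Σ₋.

Gluing Σ₊ to Σ₋ by any orientation-preserving diffeomorphism ψ of Σ therefore gives a closed manifold M with a smooth confoliation ξ. It has one closed leaf, again denoted Σ, and its contact region is U.

**Lemma 1.** *M is irreducible and Σ is incompressible. For a suitable ψ, M is hyperbolic.*

*Proof.* Topologically N = W∪_A(P×I), where A=∂P×I is a neighbourhood of the dividing curve in ∂W. By (Q3), π₁R_± injects into π₁W. Hence A is incompressible and N is irreducible. By normal forms, π₁Σ_± = π₁R_± ∗_ℤ π₁P injects into π₁N = π₁W ∗_ℤ π₁P. This proves the first assertion.

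An incompressible annulus in P×I with boundary in A is parallel into A. An incompressible torus in N could therefore be isotoped into one of the two handlebodies, which is impossible.

If N is a product, choose ψ so that the monodromy of M is pseudo-Anosov. Then M is hyperbolic by Thurston's theorem.

Otherwise the characteristic submanifold of N meets each of Σ_± in a proper subsurface. The curves in Σ_± that occur in boundaries of essential annuli then form a bounded set 𝒜_± in the curve complex. By [MM], a high power ψ of a pseudo-Anosov map satisfies ψ(𝒜₊)∩𝒜₋=∅.

An incompressible torus in M meeting Σ minimally would be cut into essential annuli, so none exists. Also M is not Seifert fibred, since Σ would then be horizontal and N a product. Thurston's hyperbolization theorem for Haken manifolds applies. ∎

## 4. Tightness

Let Σ_n ⊂ Σ̃ be the compact subsurface containing R_{−n},…,R_n and bounded by two lifts of c, or of nearby parallel curves. Near each boundary circle we can write β=g dθ with g increasing outward. At one of the two circles g is negative.

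Extend both collars by cylinders with the form g dθ, up to any large positive value of g. Join the two new boundary circles by a Weinstein 1-handle, and complete. This gives a complete Liouville surface (S,β) with one end.

Let Y be (S×ℝ, dv+β) with W substituted over R_{−n},…,R_n. It contains the part of Ũ lying over Σ_n.

**Lemma 2.** *Y is tight, for every n and all lengths of the added cylinders.*

*Proof.* The complement of the R_i in a compact core of S is a connected cobordism with both ends nonempty. It can therefore be built using only 1-handles. So S has a second Liouville form β′, equal to β near the R_i, obtained from their disjoint union by attaching Weinstein 1-handles and completing. For both forms the end is the positive part of the symplectization of a circle. We may thus assume that β′=β outside a compact set.

The forms dv+(1−s)β+sβ′, for 0≤s≤1, are contact. Their Moser vector field is v-invariant and supported over a compact set disjoint from the R_i. It is therefore complete, and Y is contactomorphic to the manifold Y′ defined using β′.

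A Weinstein 1-handle times an interval is a contact 1-handle. Hence Y′ is obtained from disjoint copies of W by attaching invariant collars, then contact 1-handles, then an infinite invariant collar. It is tight by (Q2). ∎

Every disc in U lifts to Ũ and lies over some Σ_n. Hence U is tight.

**Lemma 3.** *The confoliation ξ is tight.*

*Proof.* Let D be a disc as in the definition. If the Legendrian curve ∂D meets Σ, then it lies in Σ. It bounds a disc D′⊂Σ by incompressibility, and e(ξ)[D∪D′]=0 because π₂M=0.

Otherwise, surgery along innermost discs in Σ turns D into a disc in U without changing it near ∂D. Then ∂D is a Legendrian unknot in U with tb=0, which is impossible. ∎

## 5. There are no overtwisted stars

An *overtwisted star* [V1, §6.1] lies in the interior of a generically embedded compact connected surface F≠S². It is the image of a polygonal disc with Legendrian sides, subject to these conditions:

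* Its interior contains exactly one singularity p, which is elliptic.
* Its boundary contains singularities, all of the sign opposite to that of p.
* Sides may be identified and vertices may be missing. At a missing vertex, the sides accumulate on a quasi-minimal set or on a cycle that bounds no integral disc.

For our ξ, a generic F is transverse to Σ. Its singularities and its closed leaves in U are dynamically hyperbolic, and it has no saddle connections. This is the Kupka–Smale theorem, which applies because ξ is contact on U. We allow quasi-minimal sets.

As in [V1, §6.2], the plan is to terminate the arms of a star. We do this inside Y. The first tool is an explicit form of the standard creation of singularities.

**Lemma 4.** *Consider dw+x dy and the rectangle {y=0, −a≤x≤b, w∈J}, where a,b>0 and the flow goes in the direction of increasing x. The rectangle can be changed, keeping it fixed near x=−a, so that all leaves entering there converge to one sink. The new rectangle lies in {w∈J, |y|≤2|J|/b}.*

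*Proof.* Let w₀ be the midpoint of J. Choose a smooth function 0≤κ(x)≤2/b which vanishes near −a and is nondecreasing on [−a,0]. On (0,b], require κ′<0 and (xκ)′>0, with bκ(b)>1.

On the graph y=−κ(x)(w−w₀), the characteristic foliation is directed by

$$(1-x\kappa)\,\partial_x+x\kappa'\,(w-w_0)\,\partial_w .$$

Since xκ′≤0, leaves stay in w∈J. They all converge to the unique zero, at xκ=1 and w=w₀, which is a sink. ∎

**Proposition 5.** *ξ has no overtwisted star.*

*Proof.* Suppose there is one, and orient F so that p is a source.

If the interior of the star contains closed leaves, the outermost one bounds a disc in Σ by Lemma 3. Replace its interior by a parallel copy of that disc, lying in U and carrying a single source, as in [V1, §3.4]. Keep only a neighbourhood of the closure of the new star. This is embedded, because no missing vertex accumulates on a contractible curve of Σ. So we may assume that the interior of the star is the basin B of p.

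The components of F∩Σ are leaves, so B⊂U. We use two properties:

* Every saddle reached by a leaf from p is negative.
* Every curve γ⊂Σ onto which leaves of B spiral is essential.

From now on we cut along Σ and work in N.

**Step 1: straightening near ∂N.** For each such curve γ⊂Σ_±, choose a thin annulus A_γ⊂F between γ and a closed transversal, along which the flow enters A_γ. Change A_γ in a much thinner collar so that it equals γ×{|u|≥u₀} near γ. A cut-off interpolation has bounded slope relative to ∂_z, while ξ tends to TΣ. So the annulus remains transverse to ξ.

Along its leaves,

$$d\log|u|=-\lambda-\mu/u .$$

If λ(γ)≠0, one turn changes log|u| by −λ(γ)+o(1), where γ is oriented by the flow. In that case the leaves still converge to γ after the change. If λ(γ)=0, we need only that they stay in A_γ.

**Step 2: the arms.** Let F̃⊂Ũ be the preimage of F∩U. Fix lifts of p and B, denoted by the same letters.

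Consider the saddles of F̃ both of whose stable separatrices come from p. Let C be a small neighbourhood of p, these saddles and these separatrices, with the flow exiting along ∂C. Every other saddle reached from p marks one point of ∂C.

An unmarked circle of ∂C sweeps out an *annular arm*. An open interval between consecutive marked points sweeps out a *strip*, in which we include the two unstable separatrices bounding it. These arms are finite in number and pairwise disjoint.

In the original surface F, the leaves of an arm have a common limit set. It is a sink, a closed leaf or, for strips only, a quasi-minimal set; see [V1, §3.2]. Each arm therefore has one of four types.

* **(a)** It converges to a sink or a closed leaf of F̃.
* **(b)** It is a strip, not of type (a), whose projection accumulates at a regular point of F∩U.
* **(c)** Its projection enters an A_γ with λ(γ)≠0. It is then a strip, because γ has no closed lift.
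* **(d)** Its projection enters an A_γ with λ(γ)=0.

Call a compact surface a *trap* if the flow points inward along its boundary and all its singularities are negative. An arm of type (a) enters a trap, which is a disc or an annulus. We now modify the other arms so that they also enter traps. We retain only a small neighbourhood of C, the saddles reached from p, the truncated arms and the traps.

**Step 3: type (b).** Around the accumulation point choose a box in which ξ=ker(dw+x dy) and F={y=0}, with flow in the direction of increasing x. The boxes for different arms may be taken equal or disjoint.

The projected strip crosses the box infinitely often, in w-intervals with disjoint interiors. Some crossings are therefore arbitrarily thin. Truncate each strip of type (b) at a crossing thin enough for Lemma 4 to apply inside the corresponding lifted box.

Enlarge each crossing interval slightly to an interval J whose rectangle misses all other retained pieces, and apply Lemma 4. The modification stays in {w∈J}, so the surface remains embedded. The whole strip now converges to a sink.

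**Step 4: type (c).** Each such strip eventually lies in γ̃×ℝ, where γ̃⊂Σ̃ is a properly embedded line. Choose n so large that all of the following lie over the interior of Σ_n:

* the pieces retained so far;
* the arms of type (d) and the lifted annuli they enter;
* the strips of type (c), up to points after which they stay vertical.

Take ∂Σ_n transverse to the lines γ̃. Follow each strip until it first lies over ∂Σ_n. From now on we work in Y.

Continue the truncated curves γ̃ disjointly into the added cylinders until they become rays {θ=θ₀, g≥g₁−1}. Continue the strips in the vertical surfaces over these curves. In the coordinates

$$x=g-g_1,\qquad y=\theta-\theta_0,\qquad w=v+g_1y,$$

the contact form is dw+x dy.

Apply Lemma 4 with b very large, making the cylinders correspondingly long. Strips over the same ray use disjoint intervals J. Strips over different rays remain disjoint because |y|≤2|J|/b. All these strips now converge to sinks.

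**Step 5: type (d).** Each remaining arm enters a lift of some A_γ. This lift is a half-open annulus with inward flow along its boundary. Choose L so that these annuli are vertical for |v|≥L, and all other retained pieces and all copies of W lie in |v|<L. We treat the ends going up. Those going down are treated in the same way in v≤−L.

The upper ends are cylinders over disjoint curves γ₁,…,γ_m⊂S, none of which bounds a disc. On a vertical cylinder over γ, the return map is translation by −∫_γβ. If this integral is nonzero, the cylinder has closed transversals at all heights. The sign of the integral determines whether the flow crosses them upward or downward.

Choose a compactly supported closed 1-form η on S with nonzero integral on every nonseparating γ_j. Define X by ι_X dβ=η. Its flow changes ∫_{γ_j}β at the constant rate ∫_{γ_j}η.

As v increases, move all the curves simultaneously by this flow, first to a large positive time and then to a large negative time. Pause for a long v-interval at both extremes. If the motion is slow enough, the cylinders remain transverse to the contact structure, because

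$$(dv+\beta)(\partial_v\pm\varepsilon X)>0$$

for small ε. They also remain disjoint.

For each nonseparating γ_j, the integral has opposite signs at the two pauses. At one of them the flow points downward. Cut the cylinder off there along a closed transversal. The resulting compact annulus is a trap.

Since S has one end, each separating γ_j, in its final position, bounds a compact subsurface S_j of positive genus. By Stokes' theorem ∫_{γ_j}β≠0. If the flow points downward, cut the cylinder off as before.

Otherwise choose h_j: S_j→ℝ such that β+dh_j does not vanish on Tγ_j. Close the cylinder with the graph of L_j+h_j over S_j. Choose the constants L_j far above all cut-off heights, and rapidly increasing with respect to inclusion of the S_j. The resulting surfaces are then disjoint.

Each corner lies along a transverse curve, so it can be rounded without creating singularities. On the graph the contact form restricts to β+dh_j, whose differential is an area form. Hence all singularities there have the same sign. The flow enters through the boundary, so this sign is negative. The capped cylinder is a trap.

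**Step 6: the contradiction.** Every arm now enters a trap. For each saddle reached from p, attach to the traps a thin band along its two unstable separatrices. After rounding, we get a compact surface G₀ with inward flow along its boundary and only negative singularities.

Every leaf from p enters G₀, and the entry points fill one boundary circle. Adding the disc that these leaves sweep out, and taking the component containing p, gives a compact connected surface G⊂Y. The flow points inward along ∂G, and p is the only positive singularity. So e₊−h₊=1.

The surface G is not a sphere. Indeed, if it is closed, then either it contains one of the caps of positive genus, or it is a component of F̃ and covers F≠S². This contradicts (Q1) and Lemma 2. ∎

Lemmas 1 and 3 and Proposition 5 prove **Theorem B**.

## 6. Proof of Theorem A

We need a local version of Colin's C⁰-stability theorem [C2]. It has a short proof when the nearby structure is assumed tight.

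**Lemma 6.** *Let W₀ be a compact codimension-zero submanifold of the contact region of ξ. If ξ′ is a tight contact structure on M sufficiently C⁰-close to ξ, then (W₀,ξ) has a contact embedding into (M,ξ′).*

*Proof.* Cover a neighbourhood of W₀ by a finite contact cell complex inside the contact region [G2]. Its 1-skeleton Λ is Legendrian, its 2-cells have tb=−1, and its 3-cells lie in Darboux charts. We first find a ξ′-Legendrian graph Λ′ that is C¹-close to Λ.

At each vertex q, Darboux's theorem gives a germ of contactomorphism from ξ to ξ′ which fixes q and whose differential on ξ_q is close to the inclusion. Short pieces of the images of the edges will be the ends of the edges of Λ′.

Near an edge, take coordinates in which ξ=ker(dz−y dx) and the edge lies on the x-axis. Then

$$\xi'=\ker(dz-a\,dx-b\,dy),\qquad |a-y|,\ |b|<\varepsilon .$$

Let y₀(x) be a function of C¹-size O(ε) extending the y-coordinates of the two chosen ends. Let χ≥0 be a fixed bump function in the middle of the edge. Put y=y₀+sχ and solve z′=a+by′ starting from the first end.

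At the second end, the value of z is s∫χ+O(ε). By the intermediate value theorem, some s=O(ε) gives the required value. This produces a smooth ξ′-Legendrian edge that is C¹-close to the original.

Since both the tangent lines and the contact planes are close, the contact framings agree. The vertex germs therefore extend to a diffeomorphism of M which takes Λ to Λ′ and takes ξ to ξ′ along Λ. Pull ξ′ back by it.

Choose defining forms that agree at the points of Λ. Their convex combinations are contact near Λ, so Moser's argument makes the two structures equal near Λ.

Each 2-cell now has tb=−1 for both structures, and both are tight near it. It can therefore be made convex with a single dividing arc for each. Giroux flexibility makes the structures agree near the 2-skeleton. Both are tight on the 3-cells, so Eliashberg's uniqueness theorem makes them agree there too. ∎

Now let W₀ be Honda's handlebody from (Q4). It embeds in no closed tight contact manifold: the surgery in (Q4) would make that manifold overtwisted, contrary to (Q5). This link between the two questions was pointed out in [BE].

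Apply Theorem B to W₀. The resulting confoliation ξ is s-tight, so it satisfies the Thurston–Bennequin inequalities by [V1]. By Lemma 6, no contact structure sufficiently C⁰-close to ξ is tight. This proves **Theorem A**. ∎

## 7. Proof of Theorem C

Say that a confoliation has *property (∗)* if sl(∂D)≤−1 for every embedded disc with positively transverse boundary. Tight confoliations have (∗) by (Q6). A contact structure with (∗) is tight, since one transverse push-off of the boundary of an overtwisted disc violates the inequality.

A *box deformation* is a smooth family of confoliations ξ_s, for 0≤s≤1, which is constant outside a compact subset of the interior of a box V=[0,1]_x×D²_{y,z} and has the form

$$\xi_s=\ker\big(dz+f_s(x,y,z)\,dy\big),\qquad \partial_xf_s\ge0,$$

on V.

A transitive confoliation can be made contact by finitely many arbitrarily small box deformations [ET, §2.8]. To recall the construction, one takes thin boxes around Legendrian arcs that end just inside the contact region. In each box one adds to f a small term ρ(y,z)k(x), where ρ≥0 is a bump function and k decreases only where ∂_xf>0.

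**Lemma 7.** *Box deformations preserve (∗).*

*Proof.* Let K₁ be a knot positively transverse to ξ₁. It suffices to find an isotopy K_s with K_s positively transverse to ξ_s, since the self-linking number is then constant.

After a perturbation, K₁∩V consists of finitely many arcs (x₁(τ),y(τ),z(τ)). Their projections to D² are immersed, because z′+f₁y′>0. We may assume that their only multiple points are finitely many transverse double points, away from the endpoints.

We keep these projections fixed. Let 𝒳_s be the set of smooth functions x(τ) such that:

* x equals x₁ near the endpoints and takes values in (0,1) on the interiors of the arcs;
* at each double point, the two values of x are in the same strict order as those of x₁;
* z′+f_s(x,y,z)y′>0.

Each element of 𝒳_s defines an embedded knot positively transverse to ξ_s. The set 𝒳_s is convex, because f_s is monotone in x.

It is also nonempty. Since f_s=f₁ near ∂V, every value that f₁(·,y,z) takes on (0,1) is also taken there by f_s(·,y,z). So the inequality has a solution at each τ, and near the endpoints x₁ itself is a solution. At a double point, monotonicity and the strictness of the inequality let us choose the two solutions in the required strict order. A partition of unity in τ combines these local choices.

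Finally, any element of 𝒳_s lies in 𝒳_{s′} for all s′ close to s. A partition of unity in s gives a smooth family x_s∈𝒳_s ending at x₁. ∎

By Lemma 7, a transitive tight confoliation is a limit of contact structures with (∗), that is, of tight contact structures. By (Q7), all contact structures in a small C⁰-neighbourhood are isotopic to these and hence tight. This proves **Theorem C**. ∎
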